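\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{The least entropy of a black hole coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entropy must be produced when black holes coalesce. In
the interpretation of Zhang, Cai, Zhan and You, the coalescence of masses $M$
and $m$ hides an inter-collapsed entropy $8\pi Mm$ behind the horizon, and the
area theorem shows that radiation cannot remove all of it. We prove that
radiation can remove all but an arbitrarily small part. For any number of
Schwarzschild black holes and any $\sigma>0$, we construct a smooth, globally
hyperbolic, asymptotically flat spacetime, obeying the strong energy
condition, in which the holes coalesce and the horizon entropy grows by
exactly $\sigma$. Thus the area theorem is optimal for mergers, and Hawking's
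efficiency of 29\% can be approached. The construction uses auxiliary matter
and null dust, on which the weak and dominant energy conditions are not
imposed.
\end{abstract}

\maketitle

The second law of thermodynamics forbids a decrease of entropy, but it does
not say how small an increase can be. That question is answered by exhibiting
processes that come arbitrarily close to reversibility, as Carnot did for heat
engines. For a black hole the entropy is a quarter of the horizon area
\cite{jdb73,swh75}, the second law is the area theorem \cite{swh71,cdgh01},
and nearly reversible changes of a single hole have been known since the work
of Christodoulou \cite{dc70}. A coalescence is a different kind of event. It
changes the topology of the horizon and cannot be undone, so one might expect
it to cost a definite amount of entropy, as the mixing of two gases does.

This cost is central to the interpretation of Zhang, Cai, Zhan and You
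\cite{zczy11}. They divide the entropy of a hole into precollapsed,
self-collapsed and inter-collapsed parts, identify the last with the cross
term $8\pi Mm$ in $4\pi(M+m)^{2}$, and match the three parts with the entropy
of Hawking radiation as tunneling \cite{pw00}; see also Ref.~\cite{hc16}.
Whether this counting implies unitarity has been disputed \cite{sdm11}, and
the entropy of Hawking radiation has since been computed by other means
\cite{gp20,aemm19}. We are concerned with the classical half of their result.
If a coalescence radiates the energy $m'$, the entropy it produces is
\begin{align}
\sigma=4\pi(M+m-m')^{2}-4\pi M^{2}-4\pi m^{2},\label{sig}
\end{align}
which is $-S(m')$ in their notation. They conclude from the area theorem that
$\sigma>0$, so that some inter-collapsed entropy always remains. For $M=m$ the
same inequality is Hawking's bound $m'/2M<1-1/\sqrt{2}\approx29\%$
\cite{swh71}.

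Whether $\sigma$ can be small has remained unclear. Free head-on collisions
stay far from Hawking's bound, radiating about 14\% even in the
ultrarelativistic limit \cite{scp08}, and Siino has argued that a ``merging
entropy'' lowers the bound \cite{ms09}. R\'{e}nyi second laws suggest stronger
bounds in anti-de Sitter space \cite{bgmr24}, although these depend on the
joint state assumed for the holes \cite{jm26}. In the other direction, Costa,
Herdeiro and Rebelo recover 29\% from an adiabatic sequence of stationary
double black hole solutions \cite{chr09}. There the holes are held apart by a
conical strut, a singularity that violates the energy condition of the area
theorem, and no spacetime containing the merger is obtained. The heat engine
of Ref.~\cite{or12} converts two holes into one at constant entropy, but it
relies on their quantum temperatures. Mantoulidis and Schoen showed that a
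single apparent horizon can be rounded off within an initial data set at an
arbitrarily small cost in area \cite{ms15}. To our knowledge, no coalescence
with arbitrarily small $\sigma$ has been exhibited under the hypotheses of the
area theorem.

In this paper, we show that every positive value of $\sigma$ occurs. We set
$G=c=\hbar=1$. Let $m_{1},\dots,m_{N}$ be positive masses, $N\geq2$, let
$\sigma>0$ and $\epsilon>0$, and put
\begin{align}
M_{A}^{2}=\sum_{i}m_{i}^{2}+\frac{\sigma}{4\pi}.
\end{align}
We prove that \emph{there is a smooth, globally hyperbolic, asymptotically
flat spacetime with $\mathrm{Ric}(u,u)\geq0$ for every causal vector $u$, and
with the following properties.}

(i) \emph{At early times it is static, has mass within $\epsilon$ of
$\sum_{i}m_{i}$, and contains $N$ black holes. Near the $i$th hole the metric
is exactly Schwarzschild with mass $m_{i}$, and the spatial geometry remains
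Schwarzschild out to areal radius $1/\epsilon$. The early sections of the
event horizon have $N$ components, which converge to these Schwarzschild
horizons.}

(ii) \emph{At late times it is static and spherically symmetric, and has mass
within $\epsilon$ of $M_{A}$. The event horizon is then a single sphere whose
entropy is exactly $\sum_{i}4\pi m_{i}^{2}+\sigma$.}

(iii) \emph{One incoming stream of null dust lends energy to the system and
one outgoing stream returns it. The net energy released is within $2\epsilon$
of $\sum_{i}m_{i}-M_{A}$.}

\emph{The loan is unnecessary if the holes need not start far apart. For any
$M_{\mathrm{in}}>M_{A}$ there is a spacetime satisfying} (ii) \emph{and the
same energy and causality conditions, with no incoming radiation, whose initial
static state has mass exactly $M_{\mathrm{in}}$ and contains the same $N$
Schwarzschild horizons.}

Here ``early'' and ``late'' refer to any bounded region of space. The
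inequality on the Ricci tensor is the strong energy condition, which implies
the null condition used in the area theorem. The stress tensor is defined by
Einstein's equations. Our plan is to leave the neighborhood of each hole
untouched and slowly contract the space between the holes, until all of them
lie inside a round sphere whose area barely exceeds their total area. A weak
pulse then moves the event horizon out to this sphere.

We first prepare three tools. Call a metric \emph{strict} at a point if
$\mathrm{Ric}(u,u)>0$ for every nonzero causal $u$ there. On a compact set,
strictness survives any sufficiently $C^{2}$-small change of the metric. For a
static metric $-V^{2}dt^{2}+h$ and $u=V^{-1}\partial_{t}+e$, with $e$ spatial
and $|e|\leq1$, we have
\begin{align}
V\,\mathrm{Ric}(u,u)  &  =(1-|e|^{2})\Delta V+L_{h}V(e,e),\nonumber\\
L_{h}V  &  =V\,\mathrm{Ric}_{h}-\nabla^{2}V+(\Delta V)h. \label{L}
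\end{align}
The tensor $L_{h}V$ is familiar from the study of substatic manifolds
\cite{sb13}. The metric is strict exactly when $\Delta V>0$ and $L_{h}V>0$,
and both expressions are linear in $V$.

The first tool produces a lapse from a foliation, by a convexification of the
kind used for $p$-convex functions \cite{hl13}. For a function $\varphi$ put
\[
J=(\Delta\varphi)h-\nabla^{2}\varphi,\qquad B=|\nabla\varphi|^{2}
h-d\varphi\otimes d\varphi.
\]
Call $\varphi$ \emph{admissible} if $J>0$ at its critical points and its level
sets elsewhere have mean curvature $H>0$ in the direction of $\nabla\varphi$.
Since $J(\nu,\nu)=H|\nabla\varphi|$ for the unit normal $\nu$, it suffices
that $J>0$ everywhere.

(A) \emph{Let $\varphi\geq0$ be admissible for a compact family of metrics on
a compact three-manifold with boundary. For large $\Lambda$, the smooth
function $W=\exp(\Lambda\varphi-1/\varphi)$ satisfies $\Delta W>0$ and
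$L_{h}W>0$ wherever $\varphi>0$, for all metrics of the family.}

Indeed, $B\geq0$, and admissibility says that $J$ is positive on the nonzero
vectors annihilated by $B$. By compactness, $J+kB\geq c_{0}h$ for some
constants $k,c_{0}>0$. With primes denoting $d/d\varphi$,
\[
\frac{W'}{W}=\Lambda+\frac{1}{\varphi^{2}},\qquad\frac{W''}{W'}=\Lambda
+\frac{1}{\varphi^{2}}-\frac{2}{\Lambda\varphi^{3}+\varphi}\geq\Lambda-1.
\]
Hence, for $\Lambda\geq k+1$,
\begin{align}
L_{h}W  &  =W\,\mathrm{Ric}_{h}+W'J+W''B\geq W(\mathrm{Ric}_{h}+c_{0}\Lambda
h),\nonumber\\
\Delta W  &  =\tfrac{1}{2}\mathrm{tr}(W'J+W''B)\geq\tfrac{3}{2}c_{0}W',
\end{align}
and (A) follows for large $\Lambda$.

The second tool is a smooth version of a thin shell, in the spirit of
Refs.~\cite{wi66,pm02}. A metric $-V^{2}dt^{2}+d\ell^{2}+R^{2}d\Omega^{2}$,
with $V$ and $R$ functions of $\ell$, is strict exactly when the three
quantities
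\begin{align}
E_{0}  &  =\frac{V''}{V}+\frac{2V'R'}{VR},\qquad E_{1}=-\frac{2R''}{R}
+\frac{2V'R'}{VR},\nonumber\\
E_{2}  &  =\frac{V''}{V}-\frac{R''}{R}+\frac{V'R'}{VR}+\frac{1-R'^{2}}{R^{2}}
\end{align}
are positive. These are $\Delta V/V$ and the radial and tangential eigenvalues
of $L_{h}V/V$. To each sphere we attach the scale-invariant data $y=R'$ and
$z=RV'/V$.

(B) \emph{Let an inner and an outer strict metric of this form, labeled $-$
and $+$, be given near a sphere of the same areal radius, with}
\begin{align}
0<y_{+}<y_{-},\qquad z_{+}>z_{-}. \label{jump}
\end{align}
\emph{After a constant rescaling of $V_{-}$, they can be joined across an
arbitrarily thin layer by a smooth strict metric with $R'>0$. This can be done
smoothly and uniformly in compact families.}

Put the sphere at $\ell=0$ and rescale so that $V_{-}(0)=V_{+}(0)$. Fix a
smooth $j_{1}$ equal to $\max(\ell,0)$ for $|\ell|\geq1$, with $j_{1}''>0$ for
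$|\ell|<1$, and let $j(\ell)=\tau j_{1}(\ell/\tau)$. Define
$R=R_{-}+j\,(R_{+}-R_{-})/\ell$, and $V$ in the same way. In the layer
$|\ell|\leq\tau$, with brackets denoting jumps at $\ell=0$,
\[
R'=R_{-}'(0)+j'[R']+O(\tau),\qquad R''=R_{-}''(0)+j'[R'']+j''\left(
[R']+O(\tau)\right)  +O(\tau),
\]
and likewise for $V$. Thus $R'>0$, and each $E_{n}$ has the form
\[
E_{n}=\Phi_{n}(j')+j''\left(  e_{n}+O(\tau)\right)  +O(\tau).
\]
Here $\Phi_{n}$ is continuous on $[0,1]$ and positive at both ends, and
$e_{n}>0$ because $[R']<0<[V']$. Where $j'$ is near $0$ or $1$, the first term
is positive. Elsewhere $j''\geq\mathrm{const}/\tau$ and the second term
dominates. This proves (B).

The third tool is an exterior metric, a Vaidya-type extension \cite{pcv51} of
a form known from dilaton black holes \cite{gm88}:
\begin{align}
g=-f\,dw^{2}\pm2\,dw\,dx+P\,d\Omega^{2},\qquad P=x^{2}-a^{2},\qquad
f=\frac{x^{2}-2Mx+c}{P}. \label{ext}
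\end{align}
The number $a>0$ is a small constant, $x>a$, and $M$ and $c$ may depend on
$w$. The time $w$ is advanced for the upper sign and retarded for the lower
sign. The metric is asymptotically flat with Bondi mass $M$, and for constant
$M$ and $c=O(a^{2})$ it tends to Schwarzschild as $a\rightarrow0$. Let $g_{2}$
be its $(w,x)$ part. The warped product formulas, with
$\nabla\nabla x=\frac{1}{2}f_{x}g_{2}\pm\frac{1}{2}f_{w}dw^{2}$ for $g_{2}$,
give
\begin{align}
\mathrm{Ric}  &  =\alpha\,(-g_{2}+P\,d\Omega^{2})+\frac{2a^{2}}{P^{2}}
dx^{2}\mp\frac{xf_{w}}{P}dw^{2},\nonumber\\
\alpha &  =\frac{(Pf_{x})_{x}}{2P}=\frac{1-(xf)_{x}}{P}=\frac{(c+a^{2}
)(x^{2}+a^{2})-4Ma^{2}x}{P^{3}}.
\end{align}
For causal $u$ we have $-g_{2}(u,u)\geq P\,d\Omega^{2}(u,u)\geq0$. Also
$\alpha>0$ when $x\geq M$ and $c\geq3a^{2}$. This gives the following.

(C) \emph{For $x\geq M$ and $c\geq3a^{2}$, the metric} (\ref{ext})
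\emph{obeys the strong energy condition if $\mp f_{w}\geq0$. If $M$ and $c$
are constant, it is static and strict where $f>0$.}

In the static case its data are
\begin{align}
R=\sqrt{P},\qquad y=\frac{x\sqrt{f}}{R},\qquad z=\frac{Rf_{x}}{2\sqrt{f}}.
\label{yz}
\end{align}
We take $c=4a^{2}$ except during the final pulse.

We describe that pulse now, because it fixes the target of the construction.
Choose $0<\epsilon_{1}<1/4$ so that the radii $r_{i}=2m_{i}(1+2\epsilon_{1})$
satisfy $(1+\epsilon_{1})\sum_{i}r_{i}^{2}<4M_{A}^{2}$. For $a<m_{1}/2$ and
$0<\delta\leq a^{2}$ put
\[
x_{A}=\sqrt{4M_{A}^{2}+a^{2}},\qquad M_{f}=\frac{x_{A}^{2}+4a^{2}-\delta
}{2x_{A}}.
\]
Fix $a$ so small that $|M_{f}-M_{A}|<\epsilon$, and $M_{f}<M_{\mathrm{in}}$ if
$M_{\mathrm{in}}$ is given. For $M=M_{f}$ and $c=4a^{2}-\delta$, the larger
zero of $f$ is $x_{A}$, where the area is $16\pi M_{A}^{2}$. For $M=M_{f}$ and
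$c=4a^{2}$ it is some $x_{-}<x_{A}$, which tends to $x_{A}$ as
$\delta\rightarrow0$. We take $\delta$ so small that
\begin{align}
x_{-}^{2}-a^{2}>(1+\epsilon_{1})\sum_{i}r_{i}^{2}. \label{room}
\end{align}
In the advanced form of Eq.~(\ref{ext}), with $w=v$ and $M=M_{f}$, set
\begin{align}
c=4a^{2}-\delta\,\theta(v)\chi_{1}(x). \label{pulse}
\end{align}
Here $\theta$ increases smoothly from $0$ for $v\leq0$ to $1$ for $v\geq1$,
and the cutoff $\chi_{1}$ is $1$ for $x\leq2x_{A}$ and $0$ for $x\geq3x_{A}$.
The energy condition holds for $x_{-}\leq x\leq2x_{A}$ by (C). For
$2x_{A}\leq x\leq3x_{A}$ it holds by strictness once $\delta$ is small enough,
and $f$ stays positive there. We now fix $\delta$.

The event horizon of this metric is the solution $x_{H}(v)$ of $dx/dv=f/2$
that equals $x_{A}$ for $v\geq1$. Since $f\leq0$ at $x=x_{-}$, a solution
starting at or below $x_{-}$ never rises above it. Hence $x_{H}>x_{-}$, and
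\begin{align}
x_{+}=\min_{v\geq0}x_{H}(v)>x_{-}.
\end{align}
The horizon therefore engulfs anything inside $x=x_{+}$ before the pulse
reaches it. Our task is to bring the $N$ holes inside such a sphere, with the
static exterior of mass $M_{f}$ outside.

We next construct the initial state. Let $\xi$ be Cartesian coordinates on
$\mathbb{R}^{3}$, let $\rho$ be the distance from the $\xi_{3}$ axis, and
place distinct points $p_{i}$ on the axis at heights $\zeta_{i}$, symmetrically
about the origin. Choose a smooth, odd, compactly supported function $\psi$
with $\psi'<2$ and $\psi=\zeta_{i}$ near $\zeta_{i}$. A smoothed staircase
approximation to the identity, returned to zero outside the range of the
$\zeta_{i}$, will do. Then $q=-2\int_{-\infty}^{\xi_{3}}\psi$ has compact
support and $q''>-4$. With a cutoff $0\leq\chi_{2}\leq1$ that equals $1$ on
$[0,1]$ and $0$ beyond $2$, put
\begin{align}
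\varphi_{0}=|\xi|^{2}+\chi_{2}(\rho/\rho_{0})\,q(\xi_{3}).
\end{align}
In the flat metric this function has
$J=\mathrm{diag}(4+\chi_{2}q'',\,4+\chi_{2}q'',\,4)+O(1/\rho_{0})$. For large
$\rho_{0}$, therefore, $J>0$ everywhere and $\partial_{\rho}\varphi_{0}>0$ off
the axis. Moreover $\varphi_{0}=|\xi-p_{i}|^{2}+\mathrm{const}$ near $p_{i}$,
and $\varphi_{0}=|\xi|^{2}$ outside a compact set.

On a large ball $|\xi|\leq b$, with $\varrho_{i}=|\xi-p_{i}|$, consider
\[
U_{0}=\sum_{i}\left(  \frac{m_{i}}{\varrho_{i}}+\frac{1}{b\sqrt{\varrho_{i}}
}\right)  ,\qquad\Delta U_{0}=-\frac{1}{4b}\sum_{i}\varrho_{i}^{-5/2}.
\]
For $b/2\leq|\xi|\leq3b/4$, use a cutoff to pass to the same expression with
every $\varrho_{i}$ replaced by $|\xi|$. This changes the Laplacian by
$O(b^{-4})$, whereas $-\Delta U_{0}$ is of order $b^{-7/2}$ there. Fix $b$ so
large that the Laplacian stays negative, that $N/\sqrt{b}<\epsilon$, and that
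$\varphi_{0}$ is less than $b^{2}$ inside the ball and equals $|\xi|^{2}$ for
$|\xi|\geq b/2$. Similarly, for $2\eta\leq\varrho_{i}\leq4\eta$, pass inward
from the terms with $j\neq i$ to their values at $p_{i}$. The error is
$O(1/\eta)$, whereas $-\Delta U_{0}$ is at least of order $\eta^{-5/2}/b$. Fix
$\eta$ so small that the Laplacian stays negative and $\varphi_{0}$ is radial
for $\varrho_{i}\leq4\eta$. We obtain $U>0$ with $\Delta U<0$, radial for
$\varrho_{i}\leq2\eta$ and near $|\xi|=b$. Its flux $Q=-\varrho^{2}
dU/d\varrho$, with $\varrho$ the relevant radius, is
\begin{align}
Q=m_{i}+\frac{\sqrt{\eta}}{2b}\quad\text{at }\varrho_{i}=\eta,\qquad
Q=\sum_{i}m_{i}+\frac{N}{2\sqrt{b}}\quad\text{at }|\xi|=b. \label{flux}
\end{align}

Between these spheres we take the Majumdar--Papapetrou metric
\cite{sdm47,ap47} with $\Psi=1+U/D$, $V=1/\Psi$ and
$h=D^{2}\Psi^{2}d\xi^{2}$, where $D$ is large. It is strict, because in terms
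of flat derivatives
\begin{align}
\frac{L_{h}V}{V}=\frac{2}{\Psi^{2}}\left[  (|\nabla\Psi|^{2}-\Psi\Delta
\Psi)d\xi^{2}-d\Psi\otimes d\Psi\right]  ,\qquad\frac{\Delta_{h}V}{V}
=\frac{|\nabla\Psi|^{2}-\Psi\Delta\Psi}{D^{2}\Psi^{4}}.
\end{align}
Where $U$ is radial, its data are $R=D\varrho\Psi$ and $(y,z)=(1-Q/R,\,Q/R)$.
Both the Schwarzschild metric of mass $M$ and the metric (\ref{ext}) have
$(y,z)=(1-M/R,\,M/R)+O(R^{-2})$. By Eq.~(\ref{flux}), for large $D$ the
conditions (\ref{jump}) hold at $\varrho_{i}=\eta$ with the Schwarzschild
metric of mass $m_{i}$ inside. They also hold at $|\xi|=b$ with the exterior of
mass $M_{0}=\sum_{i}m_{i}+3\epsilon/4$ outside. We fix $D$ so large that, in
addition, $D\eta>2/\epsilon$, that $J>0$ for $\varphi_{0}$ in the metric $h$,
and that $Db$ exceeds $3x_{A}$, $4M_{0}$ and, if it is given,
$4M_{\mathrm{in}}$. The condition on $J$ is possible because $h/D^{2}$ tends
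to the flat metric in $C^{1}$.

In each Schwarzschild cavity apply (A) to the function
$R-2m_{i}(1+\epsilon_{1})$, on the annulus where it is nonnegative, and add a
small multiple of the resulting $W$ to the lapse. By linearity the metric
becomes strict for $R>2m_{i}(1+\epsilon_{1})$. It is unchanged nearer the
horizon, and the conditions (\ref{jump}) persist. Now join the cavities to the
surrounding region by (B). Let $\Sigma_{i}$ be the sphere $R=r_{i}$ in the
$i$th cavity, $\Sigma_{0}$ the sphere $|\xi|=b$, and $X$ the compact region
between them. We write $(h,V)$ for the resulting static metric, which is
strict on all of $X$. Joined to the exterior of mass $M_{0}$, it will be the
initial state.

On $X$ define $\varphi=\varphi_{0}+\mathrm{const}>0$ outside the spheres
$\varrho_{i}=2\eta$. Continue it inside them as a radial function with
positive derivative that vanishes on $\Sigma_{i}$. The round spheres there
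have $R'>0$, so $\varphi$ is admissible for $h$. Its critical points lie on
the axis. The flow lines of $Z=\nabla\varphi/|\nabla\varphi|^{2}$ are radial
in the cavities and follow the flat gradient of $\varphi_{0}$ outside. Since
$\partial_{\rho}\varphi_{0}>0$, every flow line that leaves $\Sigma_{i}$ off
the axis stays away from the axis and ends on $\Sigma_{0}$.

We come to the main step, the contraction of $X$ at fixed inner boundary. The
level sets of $\varphi$ must gain area in order to join up, but this gain
becomes negligible if the whole geometry is scaled down. The area of the holes
can then be carried past the junctions through separate tubes, in which it
hardly grows.

Away from the critical points write $h=n^{2}d\varphi^{2}+\gamma$, with
$\gamma(Z,\cdot)=0$, and let $\mu$ be the area form of the level sets. The
condition $H>0$ means $\mathcal{L}_{Z}\mu>0$. On each $\Sigma_{i}$ choose a
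smooth two-form $\beta_{i}\geq0$, supported in a disk off the axis, with
integral $|\Sigma_{i}|=4\pi r_{i}^{2}$. Transport it along $Z$ to $\Sigma_{0}
$, so that $\mathcal{L}_{Z}\beta_{i}=0$. Its support is a compact tube free of
critical points. Let $\omega_{i}(\varphi)$ be a smooth nondecreasing function,
equal to $1$ on $\Sigma_{i}$ and to $1+\epsilon_{1}$ on $\Sigma_{0}$, and
proportional to $R^{2}$ in a thin collar of each of these spheres. For
$0<\lambda\leq1$ put
\begin{align}
\mu_{\lambda}=\lambda^{2}\mu+(1-\lambda^{2})\sum_{i}\omega_{i}\beta_{i}.
\label{mu}
\end{align}
Then $\mathcal{L}_{Z}\mu_{\lambda}>0$. The area of each $\Sigma_{i}$ is
independent of $\lambda$, while that of $\Sigma_{0}$ is
\begin{align}
\mathcal{A}(\lambda)=\lambda^{2}|\Sigma_{0}|+(1-\lambda^{2})(1+\epsilon
_{1})\sum_{i}|\Sigma_{i}|. \label{area}
\end{align}
This increases with $\lambda$. By Eq.~(\ref{room}) we can fix $\lambda_{0}>0$
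with $\mathcal{A}(\lambda_{0})<4\pi(x_{-}^{2}-a^{2})$.

We need metrics with these area forms that are round near the boundary. Put
$\kappa=1$ for each $\Sigma_{i}$ and $\kappa^{2}=\mathcal{A}(\lambda
)/|\Sigma_{0}|$ for $\Sigma_{0}$. Moser's theorem \cite{jm65} states that a
smooth family of area forms of equal total area on a closed connected surface
is obtained from any one of its members by a smooth isotopy. We use it much as
in Ref.~\cite{ms15}. On each boundary sphere it gives diffeomorphisms
$F_{\lambda}$ with $F_{1}=\mathrm{id}$ and
$\kappa^{2}F_{\lambda}^{\ast}\mu=\mu_{\lambda}$. Extend them radially. The
identity then holds throughout the collar, because both of its sides are
proportional to $R^{2}$ along the flow.

Let $\gamma_{\lambda}$ equal $\kappa^{2}F_{\lambda}^{\ast}\gamma$ near the
boundary and $(\mu_{\lambda}/\mu)\gamma$ outside the collars. In between,
interpolate with a cutoff and rescale conformally so that the area form is
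$\mu_{\lambda}$. Likewise let $n_{\lambda}$ interpolate between $\kappa n$
near the boundary and $\lambda n$ outside the collars. The metric
\begin{align}
h_{\lambda}=n_{\lambda}^{2}d\varphi^{2}+\gamma_{\lambda},\qquad\lambda_{0}
\leq\lambda\leq1,
\end{align}
satisfies $h_{1}=h$. It equals $\lambda^{2}h$ outside the tubes and collars,
so it is smooth at the critical points and has $J>0$ there. Elsewhere $Z$ is
still normal to the level sets, and
$H=\mathcal{L}_{Z}\mu_{\lambda}/(n_{\lambda}\mu_{\lambda})>0$. Thus $\varphi$
is admissible for every $h_{\lambda}$. Finally, undo $F_{\lambda}$ near the
boundary by a $\varphi$-preserving isotopy supported in the collars. Then
$h_{\lambda}=h$ near each $\Sigma_{i}$ and $h_{\lambda}=\kappa^{2}h$ near
$\Sigma_{0}$, in neighborhoods independent of $\lambda$.

Now let $W$ be given by (A) for this family. For a large constant $C$, the
static metric $(h_{\lambda},V+CW)$ is strict on $X$ for all $\lambda$. Near
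$\Sigma_{i}$ this holds because $h_{\lambda}=h$, the lapse $V$ is strict, and
$W$ contributes nonnegatively. On the remaining compact set, $\Delta W$ and
$L_{h_{\lambda}}W$ have positive lower bounds, so $CW$ dominates. The metrics
$(h,V+C'W)$ with $0\leq C'\leq C$ are strict as well. Since $W$ vanishes to
infinite order on $\Sigma_{i}$, all these metrics extend by the unchanged
geometry between $\Sigma_{i}$ and the horizon. All are spherically symmetric
near $\Sigma_{0}$, with one and the same $y>0$ and with bounded $z$.

It remains to attach exteriors at $\Sigma_{0}$, which is the sphere
$4\pi(x^{2}-a^{2})=\mathcal{A}(\lambda)$. There $x>2m_{1}>3a$. For
$0<\vartheta<1/2$, choose the mass so that $f=\vartheta$ on this sphere:
\begin{align}
M(x)=\frac{(1-\vartheta)x^{2}+(4+\vartheta)a^{2}}{2x}. \label{mass}
\end{align}
For $x>3a$ this function increases and is less than $x$, so (C) applies and
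$f>0$ farther out. As $\vartheta\rightarrow0$, the derivative $f_{x}$ tends to
$(x^{2}-4a^{2})/(xP)>0$. By Eq.~(\ref{yz}), $y_{+}\rightarrow0$ and
$z_{+}\rightarrow\infty$ uniformly in $\lambda$. Also the solution $x_{J}$ of
$M(x_{J})=M_{f}$ decreases to $x_{-}$. Fix $\vartheta$ so small that the
conditions (\ref{jump}) hold for all the interior metrics above and
$x_{J}<x_{+}$. The sphere $x_{J}$ corresponds to some $\lambda_{f}\in
(\lambda_{0},1)$. Let $M_{\max}$ be the mass (\ref{mass}) at $\lambda=1$. It
exceeds $Db/4$, and hence $M_{0}$ and $M_{\mathrm{in}}$.

We can now form a path of static metrics in three stages. In the first, the
interior is $(h,V)$ and the exterior mass rises from $M_{0}$ to $M_{\max}$.
The conditions (\ref{jump}) persist, because raising $M$ at fixed $x$ lowers
$f$ and raises $f_{x}$. In the second, $C'$ rises from $0$ to $C$ at fixed
mass. In the third, $\lambda$ falls from $1$ to $\lambda_{f}$ and the mass
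(\ref{mass}) falls from $M_{\max}$ to $M_{f}$. We smooth the junction by (B),
with a layer so thin that the last metric is exactly of the form (\ref{ext})
for $x\geq x'$, for some $x'<x_{+}$.

Regard these as a smooth family $g_{s}$, $-1\leq s\leq1$, on $\mathbb{R}\times
Y$, where $Y$ is the space outside the $N$ Schwarzschild horizons. The first
two stages occupy $s\leq0$ and the third occupies $s\geq0$, and the family is
constant near $s=-1,0,1$. Using radial diffeomorphisms, we arrange that $x$ is
a fixed coordinate on $Y$ for $x\geq x_{1}$, where $x_{1}$ is much larger than
$M_{\max}$ and $Db$. Inside the spheres $\Sigma_{i}$, only the constant
normalization of the lapse depends on $s$. Everywhere else $g_{s}$ is strict.

We next traverse this path slowly. Let $f_{s}$ be the function $f$ of $g_{s}$,
and let $x_{s}^{\ast}=\int_{x_{1}}^{x}dx/f_{s}$. Take a cutoff $\chi_{3}$ that
is $0$ inside $x=x_{1}$ and $1$ for $x\geq2x_{1}$, with slope at most
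$2/x_{1}$. Express $g_{s}$ in the time coordinate $T$ defined by
\[
t=T\pm\chi_{3}\,(x_{0}^{\ast}-x_{s}^{\ast}),
\]
with the upper sign for $s\leq0$ and the lower sign for $s\geq0$. For
$x\geq2x_{1}$ it then has the form (\ref{ext}) with $w=T\pm x_{0}^{\ast}$,
which does not depend on $s$. In its components substitute
\begin{align}
s=\epsilon_{2}(T\pm\chi_{3}x_{0}^{\ast}). \label{slow}
\end{align}
For $T\leq0$ we use the upper sign and truncate $s$ to $[-1,0]$. For $T\geq0$
we use the lower sign and truncate $s$ to $[0,1]$. The result is smooth, since
the family is constant near the truncation values and both definitions give
$g_{0}$ near $T=0$.

The energy condition is checked in three regions. Inside the spheres
$\Sigma_{i}$, the time dependence is removed by a change of time coordinate,
so the geometry is the original static one. For $x\geq2x_{1}$, the metric is
exactly (\ref{ext}), with $M$ nondecreasing in advanced time for $T\leq0$ and
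nonincreasing in retarded time for $T\geq0$, so (C) applies. The rest of $Y$
is compact. At each point there, the metric and its first two derivatives
differ by $O(\epsilon_{2})$ from those of a member of a compact family of
strict stationary metrics. It is therefore strict for small $\epsilon_{2}$.

This spacetime is globally hyperbolic. Inside $x=x_{1}$ it has the form
$-V^{2}dT^{2}+h$, with $(h,V)$ ranging over our family. Outside, in the
coordinates $T$, $x$ and the angles, it differs from the Minkowski metric by
$O(M_{\max}/x_{1})$. Hence $T$ is a time function, and causal curves have
bounded speed with respect to the optical metric $h/V^{2}$ of $g_{0}$. That
metric is complete on $Y$, so the level sets of $T$ are Cauchy surfaces.

After the motion has ended in $x\leq3x_{A}$, we apply the pulse (\ref{pulse}).
Choose $x''$ between $x'$ and $x_{+}$, and cut the pulse off smoothly between
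$x''$ and $x'$. The change in the metric is a nonnegative multiple of $dv^{2}
$. It narrows the light cones, so global hyperbolicity is preserved. The
energy condition can fail only in the set
$K=\{v\geq0,\ x'\leq x\leq x''\}$. But causal curves in $x\geq x'$ obey
$dx\leq f\,dv/2$, and a curve that passes inside $x'$ can only return at a
later $v$. So no signal from a neighborhood of $K$ crosses $x_{H}(v)$, and $K$
lies in the interior of the black hole. We delete its causal future, which is
closed and does not meet the event horizon. What remains is causally convex,
hence globally hyperbolic. It contains the whole exterior and a neighborhood
of the event horizon, and obeys the energy condition everywhere. For $v\geq1$
the horizon is $x=x_{A}$, which proves (ii).

To complete (i), follow $x_{H}(v)$ back until it meets the sphere $x'$. An
event inside this sphere is visible from infinity exactly when a signal from
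it can reach the sphere before that time. Every compact subset of $Y$ is
therefore visible for sufficiently negative $T$. On the other hand, the travel
time diverges as one approaches a Schwarzschild horizon. At early times the
black hole region thus lies in the $N$ exactly Schwarzschild zones, surrounds
each horizon, and shrinks onto it. In these zones $R<3m_{i}$, so $V/R$
increases with $R$. If a signal escapes from radius $R$, one can also escape
from a larger radius $\hat{R}$ of the zone at the same time and angle: it
copies the angular motion of the first signal at fixed $\hat{R}$ until the two
meet. The black hole region in each zone is thus bounded by a radial graph,
and there are exactly $N$ components. Each has area at least $16\pi m_{i}^{2}
$, so the area gained by the event horizon from such a section onward is at
most $4\sigma$. The initial mass is $M_{0}$, which proves (i).

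The incoming energy is $M_{\max}-M_{0}$ and the outgoing energy is
$M_{\max}-M_{f}$, which proves (iii). For the version without a loan, start
the path at the point of the third stage where the mass (\ref{mass}) equals
$M_{\mathrm{in}}$, and use only the retarded half of Eq.~(\ref{slow}). This
completes the proof.

We now return to the meaning of Eq.~(\ref{sig}). The area theorem excludes
$\sigma<0$, and every $\sigma>0$ is realized. In particular, every value in
the range
\begin{align}
0<\sigma\leq8\pi\sum_{i<j}m_{i}m_{j} \label{range}
\end{align}
occurs, and the inter-collapsed entropy of Ref.~\cite{zczy11} is the upper
end, at which no net energy is released. Letting $\sigma$ and $\epsilon$ tend
to zero, the net fraction of the initial mass that is released tends to
\begin{align}
1-\frac{\left(  \sum_{i}m_{i}^{2}\right)  ^{1/2}}{\sum_{i}m_{i}}.
\end{align}
This is Hawking's bound, equal to $1-1/\sqrt{N}$ for equal masses. Taking
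$M_{\mathrm{in}}=\sum_{i}m_{i}$ shows that an isolated system can radiate a
fraction arbitrarily close to it.

The result also changes the weight of the three parts of the entropy. When a
hole is assembled from $N$ equal small holes without loss of energy, the
inter-collapsed part is the fraction $1-1/N$ of the total. In our spacetimes
the same small holes form a hole in which this fraction is as small as we
please. If the remnant is treated as a Schwarzschild hole of mass $M_{A}$, the
tunneling entropies of Ref.~\cite{zczy11} telescope to
$4\pi M_{A}^{2}=\sum_{i}4\pi m_{i}^{2}+\sigma$. Almost nothing of
inter-collapsed origin need then be left for Hawking radiation to carry.

In conclusion, the inequality $S(m')<0$ of Ref.~\cite{zczy11} is the best
possible one. A coalescence cannot be undone, yet it has no minimum entropy
cost. The inter-collapsed entropy is a property of the way the holes were
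brought together, and it can be anywhere in the range (\ref{range}). No
positive merging entropy depending only on the masses can follow from
asymptotic flatness, global hyperbolicity and the null or strong energy
condition.

We close with the limits of this result. Our radiation is null dust, and the
holes are guided by matter that is not derived from a Lagrangian. The initial
holes and the remnant are accompanied by matter whose effect on the total mass
is arbitrarily small but not zero. We do not control the sign of the energy
density during the contraction. The result is therefore consistent with the
low efficiency of collisions in vacuum, and it does not decide whether a
minimum entropy exists in vacuum or under the weak or dominant energy
condition. Nor have we shown that widely separated holes can approach the
bound without a temporary loan of energy. Any improvement of the area theorem
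for mergers must rest on additional assumptions of this kind.

\begin{thebibliography}{99}

\bibitem{jdb73} J. D. Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).

\bibitem{swh75} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).

\bibitem{swh71} S. W. Hawking, Phys. Rev. Lett. \textbf{26}, 1344 (1971).

\bibitem{cdgh01} P. T. Chru\'{s}ciel, E. Delay, G. J. Galloway, and R. Howard,
Ann. Henri Poincar\'{e} \textbf{2}, 109 (2001).

\bibitem{dc70} D. Christodoulou, Phys. Rev. Lett. \textbf{25}, 1596 (1970).

\bibitem{zczy11} B. Zhang, Q.-y. Cai, M.-s. Zhan, and L. You, arXiv:1102.5144.

\bibitem{pw00} M. K. Parikh and F. Wilczek, Phys. Rev. Lett. \textbf{85}, 5042
(2000).

\bibitem{hc16} D. He and Q.-y. Cai, arXiv:1609.05825.

\bibitem{sdm11} S. D. Mathur, arXiv:1108.0302.

\bibitem{gp20} G. Penington, JHEP \textbf{09}, 002 (2020).

\bibitem{aemm19} A. Almheiri, N. Engelhardt, D. Marolf, and H. Maxfield, JHEP
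\textbf{12}, 063 (2019).

\bibitem{scp08} U. Sperhake, V. Cardoso, F. Pretorius, E. Berti, and J. A.
Gonz\'{a}lez, Phys. Rev. Lett. \textbf{101}, 161101 (2008).

\bibitem{ms09} M. Siino, arXiv:0909.4827.

\bibitem{bgmr24} A. Bernamonti, F. Galli, R. C. Myers, and I. A. Reyes,
arXiv:2407.01753.

\bibitem{jm26} S. Joshi and S. K. Mishra, arXiv:2610.31680.

\bibitem{chr09} M. S. Costa, C. A. R. Herdeiro, and C. Rebelo,
arXiv:0903.0264.

\bibitem{or12} T. Opatrn\'{y} and L. Richterek, Am. J. Phys. \textbf{80}, 66
(2012).

\bibitem{ms15} C. Mantoulidis and R. Schoen, Class. Quantum Grav. \textbf{32},
205002 (2015).

\bibitem{sb13} S. Brendle, Publ. Math. IH\'{E}S \textbf{117}, 247 (2013).

\bibitem{hl13} F. R. Harvey and H. B. Lawson, Indiana Univ. Math. J.
\textbf{62}, 149 (2013).

\bibitem{wi66} W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966).

\bibitem{pm02} P. Miao, Adv. Theor. Math. Phys. \textbf{6}, 1163 (2002).

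\bibitem{pcv51} P. C. Vaidya, Proc. Indian Acad. Sci. A \textbf{33}, 264
(1951).

\bibitem{gm88} G. W. Gibbons and K. Maeda, Nucl. Phys. B \textbf{298}, 741
(1988).

\bibitem{sdm47} S. D. Majumdar, Phys. Rev. \textbf{72}, 390 (1947).

\bibitem{ap47} A. Papapetrou, Proc. R. Irish Acad. A \textbf{51}, 191 (1947).

\bibitem{jm65} J. Moser, Trans. Am. Math. Soc. \textbf{120}, 286 (1965).

\end{thebibliography}

\end{document}
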